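\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IH}{I\!H}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\FSop}{\operatorname{FS^{op}}}
\newcommand{\OS}{\mathit{OS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
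\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inv}{^{\langle-1\rangle}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Generators, syzygies, and characters for the Kazhdan-Lusztig\\ coefficients of braid matroids}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot and Young showed that the $i^\text{th}$ Kazhdan-Lusztig coefficients of braid matroids form an $\FS$-module with finitely generated dual, and left open whether the dual is $2i$-small. We prove that it embeds in a projective module generated in degrees $\leq 2i$. We then show that the largest degree of a minimal generator is exactly $3i+1$, and that the largest degree of a minimal $a^\text{th}$ syzygy is exactly $3i+1+a$. We also give a closed formula for the $S_n$-equivariant Kazhdan-Lusztig polynomials, and find the order of every pole of the generating function for each coefficient.
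\end{quote}}

\section{Introduction}
Let $D_i(n)$ be the coefficient of $t^i$ in the $S_n$-equivariant Kazhdan-Lusztig polynomial \cite{EPW,GPY} of the matroid of the complete graph on $n$ vertices. Proudfoot and Young \cite{PY} assembled these representations into a module $D_i$ over the category $\FS$ of finite sets and surjections. Their main theorem says that the dual module $D_i^*$ has a filtration whose associated graded is $2i$-small, that is, a subquotient of a module finitely generated in degrees $\leq 2i$. By the work of Sam and Snowden \cite{SS}, this implies that $D_i^*$ is finitely generated, but it gives no bound on the degrees of the generators. Whether $D_i^*$ is itself $2i$-small is left open in the corrected version of \cite[Theorem 6.1]{PY}; see also \cite[Section 1]{typeB}.

Later work has concentrated on the individual representations. Tosteson \cite{Tos} constrained the characters of small modules. Ferroni and Larson \cite{FL} proved that the restriction of $D_i(n)$ to $S_{n-1}$ is a permutation representation on a set of simple quasi series-parallel matroids. This led to generating functions for the dimensions and to formulas for the leading coefficients \cite{FL,GPYZ}. They have extended their theorem to Dowling geometries, while noting that it does not seem to extend directly to the action of the full group $S_n$ \cite{FL2}.

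In this paper we replace the spectral sequence of \cite{PY} with a resolution, and we study its terms using the homology of free Lie superalgebras. We obtain the following results for every $i\geq 1$.
\begin{itemize}
\item The module $D_i^*$ is a submodule of an explicit projective module generated in degrees $\leq 2i$. In particular, it is $2i$-small (Theorem \ref{main}).
\item For every $a\geq 0$, the largest degree of a generator of the $a^\text{th}$ term in the minimal projective resolution of $D_i^*$ is exactly $3i+1+a$ (Theorem \ref{main}). Thus $D_i^*$ is generated in degrees $\leq 3i+1$ with relations in degrees $\leq 3i+2$, and neither bound can be lowered.
\item The $S_n$-characters of all of the representations $D_i(n)$ are given by one plethystic formula (Theorem \ref{character}). This solves the functional equation \cite[Equation (7)]{GPY}, which is recorded as unsolved in \cite[Section 2]{PY}.
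\item We determine the exact order of each pole of $\sum_n \dim D_i(n)\,u^n$ (Corollary \ref{poles}).
\end{itemize}
The first two results hold, with the same numbers, for the relative modules that \cite{PY} attaches to an arbitrary graph (Theorem \ref{relative}).

\section{Kazhdan-Lusztig coefficients and Schubert varieties}\label{sec:Y}
All cohomology has complex coefficients. Let $V\subset\C^\cI$ be a linear subspace that is not contained in a coordinate hyperplane. For a flat $F\subset\cI$ of its matroid, let $V^F := V\cap\C^{F^c}$, and let $V_F$ be the image of $V$ in $\C^F$. These have dimensions $\crk F$ and $\rk F$, respectively. The {\bf Schubert variety} $Y=Y(V)$ is the closure of $V$ in $(\C P^1)^\cI$, and the {\bf reciprocal plane} $X(V)\subset Y(V)$ is the open set where no coordinate is zero. Put
$$Z_i(V) := \IH^{2i}(Y(V)),\qquad D_i(V) := \IH^{2i}(X(V)),\qquad N_i(V) := \IH^{2i}_c(X(V)).$$
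We omit the subscript for the sum over all $i$. The intersection cohomology of $X(V)$ vanishes in odd degree, and $D_i(V)$ is the $i^\text{th}$ equivariant Kazhdan-Lusztig coefficient \cite[Proposition 3.9]{EPW}, \cite[Corollary 2.12]{GPY}. In particular, $D_i(V)=0$ unless $2i<\dim V$ or $i=\dim V=0$. Poincar\'e duality gives $N_m(V)^*\cong D_{\dim V-m}(V)$, so
\begin{equation}\label{vanish}
\text{if $m\geq 1$ and $N_m(V)\neq 0$, then $m\leq\dim V\leq 2m-1$.}
\end{equation}

We recall some geometry from \cite[Section 7]{PXY} and \cite[Section 3]{PY}. The group $V$ acts on $Y$ by translation. Its orbits are the affine spaces
$$Y_F := \{p\in Y\mid p_e=\infty \Leftrightarrow e\notin F\}\cong V_F,$$
one for each flat $F$. Setting the coordinates in $F$ equal to zero embeds $Y(V^F)$ in $Y$. Under this embedding $X(V^F)$, which is a cone, becomes a normal slice to $Y_F$. Let $\iota_F:Y_F\to Y$ be the inclusion, and normalize $IC=IC_Y$ to sit in degree zero on $V$. The slice gives canonical isomorphisms
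\begin{equation}\label{stalks}
H^{2i}_c(Y_F;\iota_F^*IC)\cong D_{i-\rk F}(V^F)\qquad\text{and}\qquad H^{2i}(Y_F;\iota_F^!IC)\cong N_i(V^F),
\end{equation}
and the corresponding odd groups vanish. Therefore, if $O$ is an open union of orbits and $Y_F$ is a closed orbit in $O$, induction on the number of orbits gives short exact sequences
\begin{gather}
0\to \IH^*_c(O\smallsetminus Y_F)\to \IH^*_c(O)\to H^*_c(Y_F;\iota_F^*IC)\to 0,\label{ses1}\\
0\to H^*(Y_F;\iota_F^!IC)\to \IH^*(O)\to \IH^*(O\smallsetminus Y_F)\to 0.\label{ses2}
\end{gather}

Consider the open set $O_F := \bigcup_{G\supset F}Y_G$ on which the coordinates in $F$ are finite. The projection $O_F\to V_F$ is $V$-equivariant, so a linear section of $V\to V_F$ identifies $O_F$ with the product of $V_F$ and the fiber over $0$. This fiber is irreducible and closed in $Y$, hence equal to $Y(V^F)$. We obtain restriction and Gysin maps
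$$\rho_F: Z_i(V)\to \IH^{2i}(O_F)\cong Z_i(V^F),\qquad \gamma_F: Z_{i-\rk F}(V^F)\cong \IH^{2i}_c(O_F)\to Z_i(V).$$
By \eqref{ses1} and \eqref{ses2}, $\gamma_F$ is injective and $\rho_F$ is surjective. The maps $\rho_F$ are pullbacks along normally nonsingular inclusions, so they compose as expected along chains of flats.

For $e\in\cI$, let $y_e\in H^2(Y)$ be the pullback of the class of a point in the $e^\text{th}$ copy of $\C P^1$. It restricts to zero on $Y(V^F)$ if $e\in F$, and to the class of the same name otherwise. Put $y_S:=\prod_{e\in S}y_e$. Facts like the following are familiar from \cite{BHMPW,BP}; we include the proof in order to keep track of functoriality.

\begin{proposition}\label{basic}
Let $F$ be a flat.
\begin{enumerate}
\item If $S$ is a basis of $F$, then $y_S\xi=\gamma_F\rho_F\xi$ for all $\xi\in Z(V)$. If $S$ is dependent, then $y_S=0$.
\item The restriction maps $Z(V)\to D(V)$ and $Z(V^F)\to D(V^F)$ intertwine $\rho_F$ with the map $D(V)\to D(V^F)$ of \cite[Theorem 3.3]{PY}.
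\item There is a natural filtration of $Z_i(V)$ with $\gr^p Z_i(V)\cong\bigoplus_{\crk H=p}N_i(V^H)$. The map $\rho_F$ preserves it, and induces the projection onto the summands with $H\supset F$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S$ is a basis of $F$, then $O_F$ is the preimage of $\C^S\cong V_F$ under the map $Y\to(\C P^1)^S$. The class $y_S$ is pulled back from the generator of $H^{2|S|}_c(\C^S)$, which gives the formula. If $S$ is dependent, the image of $Y$ in $(\C P^1)^S$ has dimension less than $|S|$, so $y_S=0$.

The map of \cite{PY} is defined by restricting to the germ, at its cone point, of a translate of $X(V^F)$ by a general element of $V$. Since $V$ is connected, it acts trivially on $Z(V)$. For a class that comes from $Z(V)$ we may therefore omit the translation, and this proves statement 2.

For statement 3, take the $p^\text{th}$ step of the filtration to be the kernel of restriction to the union of the orbits of codimension less than $p$. The graded pieces are computed by \eqref{stalks} and \eqref{ses2}. The orbits in $O_F\cong V_F\times Y(V^F)$ are those with $H\supset F$, and each is the product of $V_F$ with an orbit in $Y(V^F)$ of the same codimension. Both copies of $N_i(V^H)$ are identified using the same slice $X(V^H)\subset Y(V^F)\subset Y$, and the claim follows.
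\end{proof}

\section{The resolution}
Let $\OS(V)=H^*(V\cap(\C^\times)^\cI)$ be the Orlik-Solomon algebra, with generators $\omega_e$ in degree 1. We use the following standard facts \cite[Chapter 3]{OT}. The monomial $\omega_S$ vanishes if $S$ is dependent. We have $\OS(V)=\bigoplus_F\OS(V)_F$, where $\OS(V)_F$ is spanned by the $\omega_S$ for bases $S$ of $F$, and $\bigoplus_{F\subset H}\OS(V)_F\cong\OS(V_H)$. There is a derivation $\partial$ with $\partial\omega_e=1$ and $\partial^2=0$. It is acyclic on $\OS(V_H)$ whenever $H\neq\emptyset$, since multiplication by any $\omega_e$ with $e\in H$ is a contracting homotopy. Finally, each flat $G$ gives an algebra map $\sigma_G:\OS(V)\to\OS(V^G)$ that kills $\omega_e$ for $e\in G$ and preserves the other generators.

Define
$$C_{i,j}(V) := \bigoplus_{\rk F=j}\OS(V)_F\otimes\gamma_F Z_{i-j}(V^F)\;\subset\;\OS^j(V)\otimes Z_i(V).$$
By Proposition \ref{basic}(1), this space is spanned by the elements $\omega_S\otimes y_S\xi$ with $|S|=j$ and $\xi\in Z_{i-j}(V)$. Hence $\partial\otimes\id$ takes $C_{i,j}(V)$ to $C_{i,j-1}(V)$. Note that $C_{i,0}(V)=Z_i(V)$ and $C_{i,i}(V)\cong\OS^i(V)$.

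\begin{theorem}\label{res}
Fix $i\geq 0$.
\begin{enumerate}
\item The sequence $0\to C_{i,i}(V)\to\cdots\to C_{i,0}(V)\to D_i(V)\to 0$ is exact.
\item For each flat $G$, the map $\sigma_G\otimes\rho_G$ restricts to a map of complexes $C_{i,\bullet}(V)\to C_{i,\bullet}(V^G)$ lifting $D_i(V)\to D_i(V^G)$. These maps compose along chains of flats, and on $C_{i,i}$ they agree with $\sigma_G$.
\item These maps preserve a natural filtration with
$$\gr^pC_{i,j}(V)\cong\bigoplus_{\crk H=p}\OS^j(V_H)\otimes N_{i-j}(V^H).$$
The induced map on the $H$ summand is $\sigma_G\otimes\id$ if $H\supset G$, and is zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
For an open union of orbits $O$, consider the subcomplex
$$C(O) := \bigoplus_F\OS(V)_F\otimes\IH^{2i}_c(O_F\cap O)$$
of $C(Y)=C_{i,\bullet}(V)$. Let $Y_H$ be a closed orbit in $O$. It lies in $O_F$ exactly when $F\subset H$, so \eqref{ses1} gives
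$$C(O)/C(O\smallsetminus Y_H)\cong\OS(V_H)\otimes H^{2i}_c(Y_H;\iota_H^*IC),$$
with differential $\partial\otimes\id$. This is acyclic unless $H=\emptyset$, in which case it is the stalk $D_i(V)$ in homological degree zero. Removing the orbits one at a time proves statement 1.

For statement 2, the map takes $\omega_S\otimes y_S\xi$ to zero if $S$ meets $G$, and to $\omega_S\otimes y_S\rho_G\xi$ otherwise. In the first case $\rho_G(y_S\xi)=0$, so the map also kills $\partial\omega_S\otimes y_S\xi$. In the second case $\sigma_G\partial\omega_S=\partial\sigma_G\omega_S$. Thus we have a map of complexes. It lifts the required map by Proposition \ref{basic}(2), and the remaining assertions are immediate from the formula.

For statement 3, use $\gamma_F$ to identify $C_{i,j}(V)$ with $\bigoplus_{\rk F=j}\OS(V)_F\otimes Z_{i-j}(V^F)$. If $S$ is a basis of $F$, then $\omega_S\otimes y_S\xi$ corresponds to $\omega_S\otimes\rho_F\xi$. Either $\sigma_G\omega_S=0$, or $S$ is a basis of the flat of $V^G$ determined by $F\vee G$. In both cases our map is the tensor product of $\sigma_G$ with the restriction $Z(V^F)\to Z(V^{F\vee G})$. Now apply Proposition \ref{basic}(3) to each $V^F$, and collect the terms with $F\subset H$.
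\end{proof}

\begin{remark}
The graded pieces in statement 3 are the terms on the first page of the spectral sequence in \cite[Theorem 3.1]{PY}. The gain is that Theorem \ref{res} computes $D_i(V)$ itself, rather than its associated graded. Resolutions by Orlik-Solomon complexes appear in a related setting in \cite{Getzler}.
\end{remark}

\section{Syzygies of \boldmath{$\FSop$}-modules}
An $\FSop$-module is a contravariant functor from nonempty finite sets and surjections to vector spaces, which we always take to be finite dimensional. We write $N(n)$ for the value of $N$ at $[n]$. The principal projective $P_m$ sends $E$ to the vector space with basis the surjections $E\to[m]$. A module is {\bf \boldmath$d$-small} if it is a subquotient of a finite sum of modules $P_m$ with $m\leq d$.

Let $\Tor_0(N)(n)$ be the quotient of $N(n)$ by the span of all pullbacks from smaller sets, and let $\Tor_a$ be the left derived functors of $\Tor_0$. Then $\Tor_a(N)(n)$ is the space of degree $n$ generators of the $a^\text{th}$ term in a minimal projective resolution of $N$. Put
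$$d_a(N):=\sup\{n\mid\Tor_a(N)(n)\neq 0\}\qquad\text{and}\qquad\reg N:=\sup_a\,(d_a(N)-a).$$
In particular, $N$ is generated in degrees $\leq d$ if and only if $d_0(N)\leq d$. The condition $\reg N\leq r$ is preserved by extensions and by passing to direct summands. We will also use the product from \cite[Lemma 4.2]{PY}:
$$(N_1*\cdots*N_k)(E):=\bigoplus_{g:E\twoheadrightarrow[k]}N_1(g^{-1}(1))\otimes\cdots\otimes N_k(g^{-1}(k)).$$
For example, $P_m$ is the product of $m$ copies of $P_1$.

We compute $\Tor$ by means of the Koszul duality between commutative and Lie algebras \cite{GK}. Let $W$ be a finite dimensional super vector space. Let $\fg$ be the free Lie superalgebra on the parity reverse of $W$, and let $L\supset W$ be the parity reverse of $\fg$. The bracket becomes an odd supersymmetric map $\beta:L\otimes L\to L$. We grade $L$ by {\bf weight}, with $W$ in weight 1. Tensor, symmetric, and exterior powers are all taken with the Koszul sign rule.

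The enveloping algebra $U$ of $\fg$ is a tensor algebra, and its augmentation ideal $U_+$ is the free right $U$-module on the generators. So for any $\fg$-module $M$ we have, up to parity,
\begin{equation}\label{free}
H_q(\fg;M)=0\ \text{ for $q\geq2$},\qquad H_1(\fg;M)=\ker(U_+\otimes_UM\to M)=\ker(W\otimes M\to M).
\end{equation}

For an $\FSop$-module $N$, let $K(N)$ be the complex with $K_\ell(N):=N(\ell)^*\otimes_{S_\ell}L^{\otimes\ell}$ for $\ell\geq1$ and with differential
$$\zeta\otimes u_1\otimes\cdots\otimes u_\ell\;\longmapsto\;\sum_{a<b}\pm(f_{ab})_*\zeta\otimes\beta(u_a,u_b)\otimes u_1\otimes\cdots\widehat{u_a}\cdots\widehat{u_b}\cdots\otimes u_\ell.$$
Here the surjection $f_{ab}:[\ell]\to[\ell-1]$ sends $a$ and $b$ to 1 and the remaining elements, in order, to $2,\ldots,\ell-1$. The sign is the one for moving $u_a$ and $u_b$ to the front. The differential squares to zero by the Jacobi identity, exactly as in the Chevalley-Eilenberg complex. It preserves weight, and $K(N)$ is functorial in $\fg$. Directly from the definitions,
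\begin{equation}\label{kunneth}
K(N_1*\cdots*N_k)\cong K(N_1)\otimes\cdots\otimes K(N_k).
\end{equation}

\begin{lemma}\label{koszul}
The weight $n$ part of $H_\ell(K(N))$ is isomorphic to $\Tor_{n-\ell}(N)(n)^*\otimes_{S_n}W^{\otimes n}$.
\end{lemma}

\begin{proof}
The weight $n$ part of $K(N)$ is an exact functor of $N$, and lives in degrees $\ell\leq n$. The weight 2 part of $L$ is $\Sym^2W$, so the differential out of degree $n$ is obtained by applying $-\otimes_{S_n}W^{\otimes n}$ to the map $N(n)^*\to\bigoplus_{a<b}N([n]/a{\sim}b)^*$. The kernel of this map is $\Tor_0(N)(n)^*$, which proves the lemma for $\ell=n$.

It remains to check that, for $N=P_m$, there is no homology with $\ell<n$. The complex $K(P_1)$ is the Chevalley-Eilenberg complex of $\fg$ with its degree zero term removed. By \eqref{free}, its homology is $W$, in degree 1 and weight 1. By \eqref{kunneth}, the homology of $K(P_m)$ lies in degree $m$ and weight $m$.
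\end{proof}

Since we may take $W$ to be even and of arbitrarily large dimension, $\reg N\leq r$ if and only if $H_\ell(K(N))=0$ for all $\ell>r$ and all $W$. The K\"unneth formula now gives the following.

\begin{lemma}\label{product}
We have $\reg(N_1*\cdots*N_k)\leq\reg N_1+\cdots+\reg N_k$.
\end{lemma}

Let $R$ be a representation of $S_s$. Consider the $\FS$-module
$$E\longmapsto\C\{\text{injections }[s]\to E\}\otimes_{S_s}R,$$
on which a surjection acts by composition when the composite is injective, and by zero otherwise. Let $J_R$ be the dual $\FSop$-module, and let $L_R$ be the $\fg$-module $R\otimes_{S_s}L^{\otimes s}$.

\begin{lemma}\label{inj}
If $s\geq1$, then $H_{s+q}(K(J_R))\cong H_q(\fg;L_R)$. For all $s\geq 0$, we have $\reg J_R\leq s+1$.
\end{lemma}

\begin{proof}
For $s\geq 1$ we have $K_{s+q}(J_R)=\Sym^qL\otimes L_R$. The differential brackets two factors of $\Sym^qL$, or lets one of them act on $L_R$, but never brackets two of the $s$ marked factors. This is the Chevalley-Eilenberg complex with coefficients in $L_R$, and the bound follows from \eqref{free}. If $s=0$, then $J_R$ is a sum of copies of $P_1$.
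\end{proof}

The groups $H_*(\fg;L^{\otimes s})$ have been studied in their own right by Powell \cite{Powell}. We will need only one family of classes in them.

\section{Syzygies for configuration spaces}
For a nonempty finite set $E$, let $V_E$ be the quotient of $\C^E$ by the diagonal, with coordinates $z_a-z_b$ indexed by ordered pairs of distinct elements. Its flats are the partitions of $E$. A surjection $f:E\to E'$ determines a flat $G$ and an identification of $V_E^G$ with $V_{E'}$, up to repeating coordinates. Repetitions have no effect on any of the constructions above.

In particular, $\OS^j(E):=\OS^j(V_E)$ is an $\FS$-module, with $f_*\omega_{ab}=\omega_{f(a)f(b)}$, where $\omega_{ab}=\omega_{ba}$ and $\omega_{aa}=0$. It is the degree $j$ cohomology of the space of configurations of $E$ in the plane. Let $\OS_j$ be the dual $\FSop$-module.

\begin{proposition}\label{conf}
For all $j\geq0$, we have $\reg\OS_j\leq 2j+1$. For all $i\geq1$ and $a\geq0$, we have $\Tor_{i+a}(\OS_i)(3i+1+a)\neq0$.
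\end{proposition}

\begin{proof}
Define the {\bf support} of a partition to be the union of its blocks of size greater than one. A flat of rank $j$ has support of size at most $2j$. If a monomial belongs to a flat with support $S$, then its image under $f$ is either zero or belongs to a flat with support $f(S)$. Thus the flats with support of size at most $s$ span a submodule of $\OS^j$. The resulting filtration has graded pieces $J_{R_s}^*$ for $s\leq 2j$, where $R_s\subset\OS^j(s)$ is the sum of the summands with support $[s]$. The first statement follows from Lemma \ref{inj}.

Now take $j=i\geq 1$, and write $M_s:=L_{R_s}$. Let $K^{\leq s}\subset K(\OS_i)$ be the subcomplexes given by the filtration. Since $K^{\leq 2i-2}$ has no homology in degree $2i$, the group $H_{2i}(K^{\leq2i-1})$ embeds in $H_1(\fg;M_{2i-1})$. We therefore have an exact sequence
\begin{equation}\label{obstruction}
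H_{2i+1}(K(\OS_i))\overset{\pi}{\longrightarrow}H_1(\fg;M_{2i})\longrightarrow H_1(\fg;M_{2i-1}).
\end{equation}
The flats that contribute to $R_{2i}$ are perfect matchings. Those that contribute to $R_{2i-1}$ have one block of size 3 and $i-2$ blocks of size 2. Since the classes $\omega_{ab}$ anticommute,
$$M_{2i}\cong\Lambda^i(\Sym^2L)\qquad\text{and}\qquad M_{2i-1}\cong\big(\OS^2(3)\otimes_{S_3}L^{\otimes3}\big)\otimes\Lambda^{i-2}(\Sym^2L),$$
where the second module is zero if $i=1$. By Lemma \ref{koszul}, it suffices to find some $W$ for which the image of $\pi$ is nonzero in weight $3i+1+a$.

We begin with $a=0$. Let $W$ be spanned by one even vector $x$. Then $L$ has a basis consisting of $x$ and the odd vector $y:=\beta(x,x)$ of weight 2. So $\Sym^2L$ is spanned by the even vector $x^2$ of weight 2 and the odd vector $xy$ of weight 3. An odd vector is a polynomial generator of an exterior algebra, so $m:=(xy)^i\in M_{2i}$ is nonzero. It has weight $3i$, which is the largest weight in $M_{2i}$. Hence $x$ kills $m$, and $x\otimes m$ is a nonzero element of $H_1(\fg;M_{2i})$ of weight $3i+1$.

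The representation $\OS^2(3)$ is irreducible of dimension 2, while $S_3$ acts on $y^{\otimes3}$ by the sign character. The first factor of $M_{2i-1}$ therefore has weights at most 5, and $M_{2i-1}$ has weights at most $5+3(i-2)=3i-1$. By \eqref{free}, $H_1(\fg;M_{2i-1})$ vanishes in weight $3i+1$. By \eqref{obstruction}, $x\otimes m$ lies in the image of $\pi$.

Now let $a\geq1$, and let $W'$ have basis $x,z_0,\ldots,z_a$. Put
$$w':=\beta(z_1,\beta(z_2,\ldots,\beta(z_{a-1},z_a)\cdots))\qquad\text{and}\qquad w:=\beta(z_0,w'),$$
with $w'=z_1$ when $a=1$. Choose the parities of the $z_k$ so that $w$ is even. Sending $x$ to $x+w$ defines a map $\fg\to\fg'$ of free Lie superalgebras. By naturality, the image of $x\otimes m$ under this map lies in the image of $\pi$ for $W'$, and so does its component of weight $3i+1+a$. That component is the part that is linear in $w$, so it is represented by a cycle of the form
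$$w\otimes m+x\otimes m'.$$

To see that this class is nonzero, we expand it in $U_+\otimes_UM_{2i}=W'\otimes M_{2i}$, where $U$ and $M_{2i}$ are now formed using $W'$. In $U$ we have $w=\pm z_0w'\pm w'z_0$, and every word in $w'z_0$ begins with some $z_k$ with $k\geq1$. The coefficient of $z_0$ in our cycle is therefore $\pm w'\cdot m$. As $w'$ acts by a derivation,
$$w'\cdot m=\pm\, i\,\big(\beta(w',x)\,y\pm x\,\beta(w',y)\big)\,(xy)^{i-1}.$$
The element in parentheses is a nonzero vector in $\Sym^2L$, because $\beta(w',x)\neq0$ and the factors in the two terms have different multidegrees. Since $xy$ is not a zero divisor in $\Lambda(\Sym^2L)$, we conclude that $w'\cdot m\neq0$.
\end{proof}

\section{The main theorem}
Evaluating $D_i$, $Z_i$, and $C_{i,j}$ on the spaces $V_E$ gives $\FS$-modules, which we denote by the same letters. By Proposition \ref{basic}(2), the module $D_i$ is the one defined in \cite[Section 6]{PY}. Theorem \ref{res} gives an exact sequence of $\FSop$-modules
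\begin{equation}\label{cores}
0\to D_i^*\to C_{i,0}^*\to C_{i,1}^*\to\cdots\to C_{i,i}^*\to0,
\end{equation}
with $C_{i,0}^*=Z_i^*$ and $C_{i,i}^*=\OS_i$.

\begin{theorem}\label{main}
Let $i$ be a positive integer.
\begin{enumerate}
\item The $\FSop$-module $D_i^*$ is a submodule of the projective module
$$Z_i^*\cong\bigoplus_{k=i+1}^{2i}\big(P_k\otimes D_{k-1-i}(k)\big)^{S_k}.$$
It is $2i$-small, and it is not $(2i-1)$-small.
\item For all $a\geq0$, we have $d_a(D_i^*)=3i+1+a$.
\end{enumerate}
\end{theorem}

\begin{proof}
A flat $H$ of corank $k-1$ is a partition into $k$ blocks, and $\OS(V_H)$ is the tensor product of the Orlik-Solomon algebras of the blocks. Labeling the blocks and applying Theorem \ref{res}(3), we find that $C_{i,j}^*$ has a filtration with graded pieces
\begin{equation}\label{pieces}
\Bigg(\bigoplus_{j_1+\cdots+j_k=j}\big(\OS_{j_1}*\cdots*\OS_{j_k}\big)\otimes N_{i-j}(V_{[k]})^*\Bigg)^{S_k}.
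\end{equation}
If $j<i$, then \eqref{vanish} shows that this piece vanishes unless $i-j+1\leq k\leq2(i-j)$.

When $j=0$, the piece \eqref{pieces} is $(P_k\otimes D_{k-1-i}(k))^{S_k}$. This is a summand of a sum of copies of $P_k$, so it is projective and the filtration splits. This proves the formula for $Z_i^*$, and hence that $D_i^*$ is $2i$-small. The ratio $\dim D_i(n)/(2i)^n$ tends to $\dim D_{i-1}(2i)/(2i)!$ by \cite[Theorem 6.1]{PY}, and this number is positive by \cite[Corollary 2.12]{FL}. A $(2i-1)$-small module has dimensions $O((2i-1)^n)$, so $D_i^*$ is not $(2i-1)$-small.

For statement 2, Lemma \ref{product} and Proposition \ref{conf} show that \eqref{pieces} has regularity at most $2j+k$. Therefore
\begin{equation}\label{middle}
\reg C_{i,j}^*\leq2i\qquad\text{for all $j<i$.}
\end{equation}
Break \eqref{cores} into short exact sequences $0\to B_j\to C_{i,j}^*\to B_{j+1}\to0$ for $0\leq j<i$, with $B_0=D_i^*$ and $B_i=\OS_i$. If $n-b\geq2i+2$, then \eqref{middle} implies that $\Tor_b(C_{i,j}^*)(n)$ and $\Tor_{b+1}(C_{i,j}^*)(n)$ both vanish, so
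$$\Tor_b(B_j)(n)\cong\Tor_{b+1}(B_{j+1})(n).$$
If $n-a\geq3i+1$, we may apply this with $b=a+j$ for each $j=0,\ldots,i-1$. We obtain
$$\Tor_a(D_i^*)(n)\cong\Tor_{a+i}(\OS_i)(n)\qquad\text{for all $n\geq3i+1+a$.}$$
By Proposition \ref{conf}, the right-hand side vanishes when $n>3i+1+a$ and is nonzero when $n=3i+1+a$.
\end{proof}

\begin{remark}
Statement 1 supplies the smallness that is quoted from the published version of \cite{PY} in \cite[Example 1.4]{Tos}. Statement 2 locates the top degree in every term of the minimal resolution. We do not determine the full list of Betti numbers.
\end{remark}

\section{Characters and generating functions}
We work in the ring $\Q[t^{\pm1}][[p_1,p_2,\ldots]]$ of symmetric functions, where $\deg p_k=k$ and $\deg t=0$. As usual, $h_n$ and $e_n$ are the complete and elementary symmetric functions. The plethysm $f[g]$ is obtained from $f$ by replacing each $p_k$ with $p_k[g]$, which in turn is obtained from $g$ by the substitutions $p_m\mapsto p_{km}$ and $t\mapsto t^k$. Series of the form $p_1+(\text{terms of higher degree})$ form a group under plethysm, and we write $g\inv$ for the inverse of $g$.

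If $f$ has degree $n$ part $f_n(t)$, let $\bar f$ be the series with degree $n$ part $t^{n-1}f_n(t^{-1})$. Substituting in the definition shows that $\overline{f[g]}=\bar f[\bar g]$. We call $f$ {\bf palindromic} if $\bar f=f$. Our goal is to compute the Frobenius characteristics
$$\cP:=\sum_{n\geq1}\sum_{i\geq 0}t^i\ch D_i(n)\qquad\text{and}\qquad\cZ:=\sum_{n\geq1}\sum_{i\geq 0}t^i\ch Z_i(n).$$
With $\mu$ the M\"obius function, put
$$\cL:=\sum_{k\geq1}\frac{\mu(k)}{k}\log(1+p_k),\qquad\cB:=\cL+\bar\cL-p_1,\qquad\cA:=p_1\sum_{k\geq0}(-t)^ke_k[h_2].$$

\begin{theorem}\label{character}
We have $\cZ=\cA\big[\cB\inv\big]$ and $\cP=\cA\big[\cB\inv[\bar\cL]\big]$.
\end{theorem}

\begin{proof}
Let $\cE:=\sum_{n\geq1}t^{n-1}h_n$. It is standard that $\cL$ is the inverse of $\sum_{n\geq1}h_n$, so $\bar\cL$ is the inverse of $\cE$. By \eqref{stalks} and \eqref{ses1}, we have $Z_i(n)\cong\bigoplus_FD_{i-\rk F}(V_{[n]}^F)$ as representations of $S_n$. This says that $\cZ=\cP[\cE]$. The series $\cZ$ is palindromic by Poincar\'e duality. Furthermore, $\cP_1=p_1$, and $\cP_n$ is a polynomial in $t$ of degree less than $(n-1)/2$ for $n\geq2$.

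These conditions determine $\cP$. Indeed, if two solutions agree in degrees less than $n$, then their difference in degree $n$ is palindromic and has $t$-degree less than $(n-1)/2$, so it is zero.

Let $\cP':=\cA[\cB\inv[\bar\cL]]$. Both $\cA$ and $\cB$ are palindromic, so $\cP'[\cE]=\cA[\cB\inv]$ is palindromic. It remains to check the degree condition. We have $\cP'=\cA[\cQ\inv]$, where $\cQ:=\cE[\cB]$. Write $\Exp(g):=\sum_{n\geq0}h_n[g]$, which turns sums into products, and let
$$\Psi:=p_1-\cL=h_2+(\text{terms of higher degree}).$$
For any $g$ we have $1+t\,\cE[g]=\Exp(tg)$. Since $\cB=\bar\cL-\Psi$, it follows that $1+t\cQ=(1+tp_1)\Exp(-t\Psi)$. In other words,
\begin{equation}\label{Q}
\cQ=p_1\sum_{k\geq0}(-t)^ke_k[\Psi]\;-\;\sum_{k\geq1}(-t)^{k-1}e_k[\Psi].
\end{equation}

Define the {\bf excess} of a monomial $t^ip_\lambda$ to be $|\lambda|-2i$. Consider the series $p_1+\cdots$ whose terms all have excess at least 1, and write $g^\circ$ for the excess 1 part of such a series $g$. The operation $p_k[-]$ multiplies excess by $k$. So a monomial of $f$ contributes to $f[g]$ only terms whose excess is at least its own, with equality exactly for the terms built from $g^\circ$. It follows that these series form a subgroup, and that $f[g]^\circ=f^\circ[g^\circ]$.

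By \eqref{Q}, the series $\cQ$ lies in this subgroup and $\cQ^\circ=\cA=\cA^\circ$. Therefore $(\cP')^\circ=\cA[\cA\inv]=p_1$. Every other term of $\cP'$ has excess at least 2, which is precisely the degree condition.
\end{proof}

Setting $p_1=u$ and $p_k=0$ for $k>1$ turns characters into exponential generating functions, and turns plethysm into composition. Theorem \ref{character} becomes
\begin{equation}\label{param}
\cZ(u)=ze^{-tz^2/2},\qquad\text{where}\qquad u=\log(1+z)+t^{-1}\log(1+tz)-z,
\end{equation}
together with $\cP(u)=\cZ\big(t^{-1}\log(1+tu)\big)$.

\begin{remark}
The series $z(u)$ is the generating function for series-parallel networks that is used in \cite[Proposition 2.3]{FL}. Equation \eqref{param} can also be obtained by integrating the generating function of \cite[Proposition 2.8]{FL}, and this is what suggested the form of Theorem \ref{character}. The new content of the theorem is the character on permutations without fixed points. Unlike the description in \cite{FL}, our formula is not manifestly positive.
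\end{remark}

Let $H_i(u):=\sum_{n\geq1}\dim D_i(n)\,u^n$. By \cite[Corollary 6.2]{PY}, this is a rational function whose poles lie among the numbers $1/k$ with $1\leq k\leq2i$. Put $\nu(1):=0$, $\nu(3):=3$, and $\nu(k):=\lceil k/2\rceil$ for all other positive integers $k$.

\begin{corollary}\label{poles}
Let $i$ and $k$ be positive integers. The function $H_i(u)$ has a pole at $1/k$ if and only if $\nu(k)\leq i$, and in that case the pole has order exactly $2(i-\nu(k))+1$.
\end{corollary}

\begin{proof}
Let $w:=e^u$. The coefficient of $t^0$ in $\cZ(u)$ is $w-1$. For $m\geq1$, Theorem \ref{main}(1) gives
\begin{equation}\label{Zm}
[t^m]\cZ(u)=\sum_{k=m+1}^{2m}\dim D_{k-1-m}(k)\,\frac{(w-1)^k}{k!}.
\end{equation}
So $\cZ(u)=\sum_{k\geq0}c_k(t)w^k$, where $c_1(0)=1$ and $c_k$ is divisible by $t^{\lceil k/2\rceil}$ for $k\geq2$. It follows that
$$\cP(u)=\sum_{k\geq 0}c_k(t)\,e^{ku}\exp\big(-ktu^2/2+kt^2u^3/3-\cdots\big).$$
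For $k\geq1$, the coefficient of $t^r$ in the last factor is a polynomial in $u$ of degree exactly $2r$. If $c_k$ vanishes to order $\nu$ at $t=0$, then the polynomial that multiplies $e^{ku}$ in $[t^i]\cP(u)$ is zero for $i<\nu$ and has degree $2(i-\nu)$ for $i\geq\nu$. The order of the pole of $H_i$ at $1/k$ is one more than this degree. It thus suffices to show that $\nu=\nu(k)$.

By \eqref{param}, we have $w=(1+z)\exp(-tz^2/2+t^2z^3/3-\cdots)$. Both $w$ and $\cZ$ lie in $\Q[z][[t]]$, so we may expand them in powers of $v:=1+z$. With $q:=(k-1)/2$, Lagrange inversion gives
$$k\,c_k=[v^{k-1}]\;(1-tz^2)\exp\big(qtz^2-kt^2z^3/3+kt^3z^4/4-\cdots\big).$$
Let $\epsilon_r:=[s^r](1-s)e^{qs}$. For $k\geq 2$ this equals $q^{r-1}(q-r)/r!$, and it is zero for $r<0$. The coefficient of $t^m$ in the series on the right is
$$\epsilon_mz^{2m}-\tfrac k3\epsilon_{m-2}z^{2m-1}+\big(\tfrac k4\epsilon_{m-3}+\tfrac{k^2}{18}\epsilon_{m-4}\big)z^{2m-2}+(\text{lower powers of $z$}).$$
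For $k=2m$ we obtain
$$[t^m]c_{2m}=-\epsilon_m-\tfrac13\epsilon_{m-2}=\frac{(2m-1)^{m-3}}{2^m\,m!}\neq0.$$
For $k=2m-1$ with $m\geq2$ we obtain
$$[t^m]c_{2m-1}=m\epsilon_m+\tfrac k3\epsilon_{m-2}+\tfrac14\epsilon_{m-3}+\tfrac k{18}\epsilon_{m-4}=-\frac{(m-2)(m-1)^{m-5}}{3\,(m-2)!},$$
which vanishes only when $m=2$, that is, when $k=3$. Finally, $D_0(4)$, $D_1(5)$, and $D_2(6)$ have dimensions 1, 5, and 15 \cite[Appendix A]{EPW}, so \eqref{Zm} gives $[t^3]c_3=-1/6\neq0$.
\end{proof}

\begin{remark}
The two displayed values of $[t^m]c_k$ are equivalent, via \eqref{Zm}, to the formulas for the leading Kazhdan-Lusztig coefficients in \cite{FL} and \cite{GPYZ}. The existence of the pole at $1/2i$ was established in \cite{FL}.
\end{remark}

\section{Examples}
\begin{example}
When $i=1$, the sequence \eqref{cores} reads $0\to D_1^*\to(P_2)^{S_2}\to\OS_1\to0$. The map to $\OS_1$ takes a partition into two blocks to the indicator function of the set of pairs that it separates. Thus $D_1^*$ is the module of linear relations among the cuts of a complete graph. Theorem \ref{main} says that it is generated by the single relation on four vertices, which equates the sum of the four cuts of type $(1,3)$ with the sum of the three cuts of type $(2,2)$.
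\end{example}

\begin{example}
When $i=2$, we have $D_2(n)=0$ for $n\leq5$, so the minimal generators of $D_2^*$ lie in degrees 6 and 7. The need for a generator in degree 7 can be confirmed by hand. Taking invariants in the resolution of Theorem \ref{res} gives
$$\dim D_2(7)^{S_7}=7-5+0=2\qquad\text{and}\qquad\dim D_2(6)^{S_5}=10-11+2=1.$$
The part of $D_2^*(7)$ generated in degree 6 is a quotient of the representation induced from $D_2^*(6)$ along $S_5\times S_2\subset S_7$, with $S_2$ acting trivially. It therefore contains at most one of the two copies of the trivial representation.
\end{example}

\begin{example}
The function $H_2(u)$, which is computed in \cite[Example 7.2]{PY}, has no pole at $1/3$. Corollary \ref{poles} shows that this is the only case in which a pole allowed by \cite{PY} fails to occur. For instance, the denominator of $H_3(u)$ in lowest terms is
$$(1-u)^7(1-2u)^5(1-3u)(1-4u)^3(1-5u)(1-6u).$$
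\end{example}

\section{The relative case}
Fix a finite simple graph $\Gamma$ with vertex set $T$. Let $\Gamma(E)$ be the join of $\Gamma$ with the complete graph on a nonempty set $E$. Let $V^\Gamma_E$ be the quotient of $\C^{T\sqcup E}$ by the diagonal, with coordinates indexed by the oriented edges of $\Gamma(E)$. Its flats are the partitions of $T\sqcup E$ into connected blocks. As before, a surjection $E\to E'$ determines a flat whose contraction is $V^\Gamma_{E'}$, up to repeating coordinates. We obtain $\FS$-modules $D_i^\Gamma$ and $C_{i,j}^\Gamma$, and $\FSop$-modules $\OS_j^\Gamma$. The modules $D_i^\Gamma$ are those of \cite[Section 8]{PY}, where their duals are shown to be $2i$-small after passing to an associated graded.

\begin{proposition}\label{conf-rel}
Proposition \ref{conf} holds with $\OS_j^\Gamma$ in place of $\OS_j$.
\end{proposition}

\begin{proof}
Define the support of a flat to be the set of elements of $E$ that lie in blocks of size greater than one. Filtering by the size of the support again gives graded pieces of the form $J_R$ with $s\leq2j$, so $\reg\OS_j^\Gamma\leq2j+1$.

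The monomials that use only edges inside $E$ span a submodule of $(\OS_i^\Gamma)^*$ isomorphic to $\OS^i$. By the decomposition according to flats, the monomials that use an edge meeting $T$ span a complementary subspace, and this is also a submodule. Hence $\OS_i$ is a direct summand of $\OS_i^\Gamma$, and the nonvanishing statement follows.
\end{proof}

\begin{theorem}\label{relative}
For every graph $\Gamma$ and every $i\geq1$, the module $(D_i^\Gamma)^*$ embeds in a projective module that is finitely generated in degrees $\leq2i$. For all $a\geq0$, we have $d_a\big((D_i^\Gamma)^*\big)=3i+1+a$.
\end{theorem}

\begin{proof}
Fix $j<i$. By Theorem \ref{res}(3) and \eqref{vanish}, the graded pieces of $(C^\Gamma_{i,j})^*$ are sums over partitions of $T\sqcup E$ into $r$ connected blocks, where $r\leq2(i-j)$. After labeling the blocks, each piece becomes a direct summand of the corresponding sum over surjections $g:T\sqcup E\to[r]$ with connected fibers.

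Decompose this sum according to the function $g|_T$ and the set $g(E)$, both of which are preserved by pullback. A fiber that meets $E$ is automatically connected, and is adjacent to every other fiber. So the contracted graph, and with it the factor $N_{i-j}(V^H)$, depends only on these two data. The same is true of the Orlik-Solomon algebras of the fibers that do not meet $E$. Our module is therefore a finite direct sum of products
$$\OS_{j_1}^{\Gamma_1}*\cdots*\OS_{j_k}^{\Gamma_k},$$
where the $\Gamma_b$ are induced subgraphs of $\Gamma$, $k=|g(E)|\leq2(i-j)$, and $j_1+\cdots+j_k\leq j$.

If $j=0$, such a product is $P_k$ with $k\leq2i$, which proves the first statement. In general it has regularity at most $2j+k\leq2i$ by Lemma \ref{product} and Proposition \ref{conf-rel}. Thus \eqref{middle} holds in the relative setting, and the last paragraph of the proof of Theorem \ref{main} gives
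$$\Tor_a\big((D_i^\Gamma)^*\big)(n)\cong\Tor_{a+i}(\OS_i^\Gamma)(n)\qquad\text{for all $n\geq3i+1+a$.}$$
The second statement now follows from Proposition \ref{conf-rel}.
\end{proof}

\end{document}
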